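\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Approximation thresholds for $p$-Laplacians]
{Approximation thresholds for $p$-Laplacians on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well the Rayleigh quotient of the $p$-Laplacian of a
finite weighted graph can be minimized in polynomial time. For the
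lowest eigenvalue of a signed graph and $p>2$ we find the exact
threshold under the Unique Games Conjecture. It is the factor
$\kappa_p^p$, where $\kappa_p\in[p/\pi,p/2]$ is given by the
$p$-spectral gap of the Gaussian line. For the spectral gap of an
unsigned graph we derive the same lower bound from the Small-Set
Expansion Hypothesis, and we prove an upper bound with $3p/2$ in place
of $\kappa_p$. For $1<p<2$ the same hypotheses exclude every constant
factor.
\end{abstract}
\maketitle

\section{Introduction}

The low eigenvalues of the graph $p$-Laplacian are used wherever the
linear spectrum is too coarse. The spectral gap satisfies Cheeger
inequalities which become tight as $p\to1$ \cite{Amg,BH,KM}, and this
is the basis of $p$-spectral clustering. For large $p$ it enters fixed
point criteria for group actions on $L^p$-spaces \cite{DM}. The lowest
eigenvalue of the signless $p$-Laplacian measures how far a graph is
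from having a bipartite component \cite{BS}.

For $p=2$ these numbers are computed by linear algebra. For $p\ne2$
one has to minimize a non-convex quotient. Numerical methods were
proposed by B\"uhler/Hein \cite{BH} and Deidda/Segala/Putti
\cite{DSP}, but they need not reach the global minimum. Ge/Qin
\cite{GQ} stress the difficulty of the problem. They compute the
\emph{largest} signless eigenvalue by Perron--Frobenius theory, and
all eigenvalues of a signed graph for even $p$ by tensor methods
without a polynomial time bound. Matou\v sek's extrapolation argument
\cite{Mat} compares the spectral gaps for different exponents, but
only up to a power. The question remained which accuracy can be
reached in polynomial time. We know of no earlier hardness of
approximation result for these eigenvalues for any $p\in(1,\infty)$.

More is known for neighbouring problems. For $p=1$ the spectral gap is
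the Cheeger constant. It can be approximated within $O(\sqrt{\log n})$
on $n$ vertices \cite{ARV}, and hardness for all constant factors has
been announced in \cite{OAI2}. The vertex parameter $\lambda_\infty$
is treated in \cite{LRV,FLST}. Operator $p$-norms of general matrices
are hard to approximate \cite{HO,BV}, and Kindler/Naor/Schechtman
\cite{KNS} found a Gaussian moment to be the exact threshold of the
$L_p$ Grothendieck problem. These last results concern maximization
over general matrices and do not apply to our quotients.

In this paper we answer the question for signed graphs. For $p>2$ we
give an algorithm whose ratio, measured for the $p$-th root of the
eigenvalue, is arbitrarily close to a constant $\kappa_p>1$. We show
that no smaller ratio is possible under the Unique Games Conjecture, a
proof of which has been announced in \cite{OAI1}. The constant is the
product of $p/2$, the $p$-norm of a Gaussian variable, and the $p$-th
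root of the $p$-spectral gap of the Gaussian line.

For the spectral gap of unsigned graphs we prove the same lower bound
under the Small-Set Expansion Hypothesis, and the upper bound $3p/2$.
Thus there is no approximation scheme for any $p>2$, and the best
ratio grows linearly in $p$. We do not determine the exact constant in
this case.

The algorithm optimizes edge lengths taken from a conformal metric on
Euclidean space and rounds with a Gaussian eigenfunction. The
reductions follow the schemes of Khot/Kindler/Mossel/O'Donnell
\cite{KKMO} and Raghavendra/Steurer/Tulsiani \cite{RST}, with a
birth--death chain in place of the two-point space. The main obstacle
is that a quotient can be small on a function of arbitrarily small
support, where estimates with an additive error say nothing. We show
that such a function also reveals a piece of the hidden solution. We
then remove that piece and run the algorithm again.

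Section~\ref{s:setup} contains the definitions. In
Section~\ref{s:main} we state the results for $p>2$ and prove first
the lower and then the upper bounds. Section~\ref{s:small} treats
$p<2$, where the answer follows quickly from known results. The
appendix relates the quotients to $p$-Laplacians and covers the
signless case.

\section{Set up}\label{s:setup}
\subsection{Graphs and Rayleigh quotients}

Throughout, $p>1$ is a fixed rational number. Let $X$ be a finite set
with a measure $m:X\to(0,\infty)$. A \emph{signed graph} over $(X,m)$
is a finite list of edges $e=(x_e,y_e,s_e)\in X\times X\times\{\pm1\}$
with weights $b(e)>0$. Loops and parallel edges are allowed. The graph
is \emph{unsigned} if all $s_e=1$. For $f:X\to\R$ let
\[
\En_p(f)=\sum_e b(e)|f(x_e)-s_ef(y_e)|^p,\qquad
\|f\|_{m,p}^p=\sum_x m(x)|f(x)|^p,
\]
and, whenever the denominators are positive,
\[
R^{(0)}(f)=\frac{\En_p(f)^{1/p}}{\|f\|_{m,p}},\qquad
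R^{(1)}(f)=\frac{\En_p(f)^{1/p}}{\min_{c\in\R}\|f-c\|_{m,p}}.
\]
We use $R^{(1)}$ only for unsigned graphs. We put
$\lambda_p^{(j)}=\min_fR^{(j)}(f)^p$ and call $\lambda_p^{(0)}$ the
\emph{lowest eigenvalue} and $\lambda_p^{(1)}$ the \emph{spectral gap}.

An \emph{$\alpha$-approximation} is a randomized polynomial time
algorithm which, for a graph with rational data, returns with
probability at least $2/3$ a function $f$ with
\[
R^{(j)}(f)^p\le\alpha^p\lambda_p^{(j)}.
\]
By repetition the failure probability can be made exponentially small.
The \emph{threshold} $\alpha_p^{(j)}\in[1,\infty]$ is the infimum of
all constants $\alpha$ for which such an algorithm exists.

\begin{rem}\label{r:identify}
(a) Suppose we restrict to functions satisfying given equations
$f(x)=\pm f(y)$ and $f(x)=0$. Keep one vertex from each class on which
$f$ need not vanish, and give it the measure of the class. This yields
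again a signed graph, because a term $|f(x)|^p$ is a negative loop of
weight $2^{-p}$. An unsigned graph stays unsigned if only equations
$f(x)=f(y)$ are used.

(b) Rounding $b$ and $m$ with a small relative error changes all
quotients by a factor close to $1$. The estimates below leave room for
such errors, so we describe all computations with real numbers.
\end{rem}

\subsection{A Gaussian constant}

Let $g,g'$ be independent standard Gaussian variables, with density
$\varphi$ and distribution function $\Psi$. We write $\|\cdot\|_p$ for
the $L^p$-norm of a random variable, $\|\phi\|_p=\|\phi(g)\|_p$ for
$\phi:\R\to\R$, and $t^{\langle s\rangle}=|t|^s\sgn t$. For $p\ge2$
define
\[
\gamma_p=\|g\|_p,\qquad
\nu_p=\inf_{\phi}\frac{\|\phi'\|_p}{\|\phi\|_p},\qquad
\kappa_p=\frac p2\,\gamma_p\nu_p,
\]
where $\phi$ runs through the non-zero odd Lipschitz functions. Odd
reflection on each half-line gives, for every Lipschitz function $\phi$,
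\begin{equation}\label{e:gauss}
\nu_p\|\phi-\phi(0)\|_p\le\|\phi'\|_p.
\end{equation}

\begin{lemma}\label{l:kappa}
For $p\ge2$ we have $\nu_p\ge2/p$ and $2/\pi\le\gamma_p\nu_p\le1$.
Hence
\[
\max\{\gamma_p,\,p/\pi\}\le\kappa_p\le p/2.
\]
In particular, $\kappa_2=1$ and $\kappa_p>1$ for $p>2$.
\end{lemma}

\begin{proof}
The Gaussian Poincar\'e inequality for the odd function
$\phi^{\langle p/2\rangle}$ and H\"older's inequality give
$\|\phi\|_p^p\le(p/2)^2\|\phi\|_p^{p-2}\|\phi'\|_p^2$. Pisier's
inequality \cite{Pis} states that
$\|\phi-\E\phi\|_p\le\frac\pi2\gamma_p\|\phi'\|_p$. The choice
$\phi(t)=t$ gives $\gamma_p\nu_p\le1$.
\end{proof}

\subsection{The two hypotheses}

A \emph{unique game} is a bipartite graph with sides $W$ and $U$ and a
permutation $\pi_e$ of $\{1,\dots,n\}$ for each edge $e=(w,u)$. Its
\emph{value} is the largest fraction of edges with $\pi_e(l(u))=l(w)$
for a labeling $l$ of the vertices. The Unique Games Conjecture
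\cite{Kho} reads as follows.

\smallskip
\noindent\textbf{(UG)} \emph{For every $\eta\in(0,1/2)$ there is $n$
such that it is NP-hard to distinguish unique games of value at least
$1-\eta$ from those of value at most $\eta$.}
\smallskip

For a regular graph on a set $V$, let $\Phi(S)$ be the probability
that one step of the random walk from a uniform point of $S\subseteq V$
leaves $S$. The Small-Set Expansion Hypothesis \cite{RS} reads as
follows.

\smallskip
\noindent\textbf{(SSE)} \emph{For every $\eta\in(0,1/2)$ there is
$\delta>0$ such that it is NP-hard to distinguish regular graphs in
which some set of size $\delta|V|$ has $\Phi\le\eta$ from those in
which all sets of size $\delta|V|$ have $\Phi\ge1-\eta$.}
\smallskip

We may assume $\delta\le2\eta$. Otherwise a random set shows that the
second case does not occur for large $V$.

\section{Approximation thresholds}\label{s:main}

In this section $p>2$, except in Lemmas~\ref{l:chain}
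and~\ref{l:cheeger}. We derive both lower bounds from one statement
about pairs of random variables, Theorem~\ref{t:dich}.

\subsection{Results}

\begin{thm}\label{t:main1}
For all $p>2$ we have $\alpha_p^{(0)}\le\kappa_p$. If {\rm(UG)} holds
and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, then
\[
\alpha_p^{(0)}=\kappa_p.
\]
\end{thm}

\begin{thm}\label{t:main2}
For all $p>2$ we have $\alpha_p^{(1)}\le3p/2$. If {\rm(SSE)} holds and
$\mathrm{NP}\not\subseteq\mathrm{BPP}$, then
\[
\kappa_p\le\alpha_p^{(1)}\le 3p/2.
\]
\end{thm}

\begin{rem}
(a) Statement (UG) is \cite[Theorem~1.1]{OAI1}. Given that theorem,
the only assumption in Theorem~\ref{t:main1} is
$\mathrm{NP}\not\subseteq\mathrm{BPP}$.

(b) The reductions are deterministic, so $\mathrm P\ne\mathrm{NP}$
suffices against deterministic algorithms. They call the algorithm
repeatedly and use the functions it returns. We make no claim about
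algorithms which only return a number.
\end{rem}

\subsection{A general dichotomy}

For $\rho\in(0,1)$ let $\sigma=\sqrt{1-\rho^2}$,
$g_\rho=\rho g+\sigma g'$ and
\[
J(a,b)=\Prob(\Psi(g)\le a,\ \Psi(g_\rho)\le b),\qquad a,b\in[0,1].
\]
The next theorem concerns a pair of random variables which are closer
to each other than Gaussian space allows. Such a pair has correlated
tails, or it violates Borell's bound $J$ for the correlation of sets.

\begin{thm}\label{t:dich}
Let $\eps\in(0,1/4)$ and let $\sigma$ be small enough in terms of $p$
and $\eps$. Let $M\in\mathbb N$ and $H(t)=(|t|-M)_+^{p/2}$. There are
$\tau>0$ and a finite set $\mathcal T$ of Lipschitz functions
$\R\to[0,1]$ with the following property. If $A,B$ are identically
distributed and
\[
\tfrac12\le\|A\|_p=\min_c\|A-c\|_p\le1,\qquad
\|A-B\|_p\le(1-\eps)\gamma_p\nu_p\sigma\|A\|_p,
\]
then at least one of the following holds:
\begin{itemize}
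\item[(a)] $\E H(A)^2\ge(\eps/8)^p$ and
$\E H(A)H(B)\ge\frac12\E H(A)^2$;
\item[(b)] $\E\chi_1(A)\chi_2(B)\ge J(\E\chi_1(A),\E\chi_2(B))+\tau$
for some $\chi_1,\chi_2\in\mathcal T$.
\end{itemize}
\end{thm}

We begin with a substitute for the chain rule. For $s=p$ and
non-negative arguments it is due to Amghibech \cite{Amg}, see also
\cite[Section~3.2]{KM}.

\begin{lemma}\label{l:chain}
For $1\le s\le p$ and $a,b\in\R$,
\[
|a^{\langle s\rangle}-b^{\langle s\rangle}|
\le s|a-b|\Big(\frac{|a|^p+|b|^p}2\Big)^{(s-1)/p}.
\]
Hence $\|A^{\langle s\rangle}-B^{\langle s\rangle}\|_{p/s}\le
s\|A-B\|_p\|A\|_p^{s-1}$ for identically distributed $A,B$.
\end{lemma}

\begin{proof}
The left side equals $s|a-b|\int_0^1|ta+(1-t)b|^{s-1}dt$. Apply
Jensen's inequality and the convexity of $|\cdot|^p$. The second claim
follows by H\"older's inequality.
\end{proof}

For later use we record the resulting Cheeger inequality, cf.\
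\cite{Amg,KM} for unsigned and \cite{BS} for signless graphs.

\begin{lemma}\label{l:cheeger}
Let $p>1$ and let the weighted degree of each vertex $x$ be at most
$m(x)$. For $f\ne0$ there is $t\ge0$ such that
$f_t=\sgn(f)1_{\{|f|>t\}}$ is non-zero and
\[
\En_1(f_t)\le p\,2^{1/p-1}R^{(0)}(f)\,\|f_t\|_{m,1}.
\]
\end{lemma}

\begin{proof}
The integrals of $\|f_t\|_{m,1}$ and $\En_1(f_t)$ against $d(t^p)$ are
$\|f\|_{m,p}^p$ and $\En_1(f^{\langle p\rangle})$. By
Lemma~\ref{l:chain} and H\"older's inequality the latter is at most
$p\,\En_p(f)^{1/p}(\|f\|_{m,p}^p/2)^{1-1/p}$.
\end{proof}

Next we need a non-local form of \eqref{e:gauss}.

\begin{lemma}\label{l:nonlocal}
There is $C_p$ such that, for all bounded measurable $\psi$,
\[
\min_c\|\psi-c\|_p\le
\Big(\frac1{\gamma_p\nu_p\sigma}+C_p\Big)\|\psi(g)-\psi(g_\rho)\|_p.
\]
\end{lemma}

\begin{proof}
Let $q=p/(p-1)$ and $k(z)=z^{\langle p-1\rangle}/\gamma_p^p$. Then
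$\E k(g)=0$, $\E gk(g)=1$ and $\|k\|_q=1/\gamma_p$. The function
$w(z)=\varphi(z)^{-1}\int_z^\infty k\varphi$ is even, grows
polynomially and has $\E w(g)=1$. Put
$\phi(x)=\E[\psi(\rho x+\sigma g')w(g')]$. Differentiating the kernel
gives
\[
\phi'(x)=\frac\rho\sigma\,
\E\big[(\psi(\rho x+\sigma g')-\psi(x))k(g')\big],
\]
so $\phi$ is Lipschitz. With $D=\|\psi(g)-\psi(g_\rho)\|_p$, H\"older's
inequality in $g'$ yields $\|\phi'\|_p\le D/(\gamma_p\sigma)$ and
$\|\phi-\psi\|_p\le\|w\|_qD$. Now apply \eqref{e:gauss} to $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dich}]
Assume $\sigma\le\eps/(4p)$ and $C_p\sigma\le\eps/4$. Let
$a=\|(|A|-M)_+\|_p$. If $a\ge\eps/8$, then Lemma~\ref{l:chain} gives
\[
\|H(A)-H(B)\|_2\le\tfrac p2\sigma a^{p/2-1}\le a^{p/2}=\|H(A)\|_2,
\]
and (a) follows. So let $a<\eps/8$.

Take a grid $-M=t_0<t_1<\dots<t_L=M$ of mesh $\zeta$. Let $\mathcal T$
consist of the functions $\chi^j$, $0\le j<L$, which vanish up to
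$t_j$, equal $1$ from $t_{j+1}$ on, and are affine in between.
Truncate $A,B$ to $[-M,M]$ and round them at random to adjacent grid
points $\tilde A,\tilde B$, independently and without bias. Then
\[
\Prob(\tilde A>t_j)=\E\chi^j(A),\qquad
\Prob(\tilde A>t_j,\tilde B>t_k)=\E\chi^j(A)\chi^k(B).
\]
Let $\psi$ be a non-increasing function such that $\psi(g)$ has the
law of $\tilde A$. For grid points $s,t$ we have
\[
|s-t|^p=|s-t_0|^p+|t-t_0|^p-\sum_{j,k}w_{jk}1_{\{s>t_j,\,t>t_k\}},
\]
where $w_{jk}\ge0$ is the integral of $p(p-1)|x-y|^{p-2}$ over
$[t_j,t_{j+1}]\times[t_k,t_{k+1}]$. These numbers sum to $2(2M)^p$. If
(b) fails, we therefore get
\[
\E|\psi(g)-\psi(g_\rho)|^p\le\E|\tilde A-\tilde B|^p+2(2M)^p\tau
\le(\|A-B\|_p+2\zeta)^p+2(2M)^p\tau.
\]
For $\zeta,\tau$ small in terms of $p,\eps,\sigma,M$,
Lemma~\ref{l:nonlocal} now gives
\[
\|A\|_p\le a+\zeta+\min_c\|\psi-c\|_p
\le(1-\eps)(1+\eps/4)\|A\|_p+\eps/4.
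\]
This contradicts $\|A\|_p\ge1/2$.
\end{proof}

\subsection{The test chain}

The factor $p/2$ in $\kappa_p$ comes from the following chain. Let
$h\in(0,1/2)$ and $N=\lceil h^{-p-1}\rceil$. For a finite set $V$ let
\[
Z=Z_V=\{o\}\cup(V\times\{1,\dots,N\}),
\]
where we identify $(v,0)$ with $o$. Let $P_0$ raise the level $k$ with
probability $e^{-h}/(1+e^{-h})$ and lower it otherwise. A move out of
$\{0,\dots,N\}$ is suppressed, and on leaving $o$ the point $v$ is
chosen uniformly. Put $P=h+(1-h)P_0$. This kernel is reversible for
the probability measure $\mu$ which is uniform on each level and gives
level $k$ the mass $\mu_k=\mu_0e^{-hk}$.

For $a:V\to\R$ let $\xi_a(v,k)=a(v)e^{hk/p}$ for $k\ge1$, and
$\xi_a(o)=0$. From now on we set
\[
\rho=h+\frac{1-h}{\cosh(h/2)},\qquad
\ell^p=(e^{h/p}-1)^p+\frac2N .
\]

\begin{lemma}\label{l:test}
The operator $P$ has norm at most $\rho$ on the functions of mean zero
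in $L^2(\mu)$. If $x\sim\mu$ and $y\sim P(x,\cdot)$, then
$\|\xi_a(x)-\xi_a(y)\|_p\le\ell\|\xi_a\|_p$. Moreover,
$\ell/\sigma\to2/p$ as $h\to0$.
\end{lemma}

\begin{proof}
The function $u(v,k)=e^{hk/2}$ satisfies $P_0u\le u/\cosh(h/2)$ off
$o$. By the Schur test,
$\langle f,P_0f\rangle\le\|f\|_2^2/\cosh(h/2)$ whenever $f(o)=0$.
These $f$ form a hyperplane, so the second largest eigenvalue of $P$
is at most $\rho$. The smallest one is at least $2h-1\ge-\rho$.

Each level $k\ge1$ contributes the same amount to $\|\xi_a\|_p^p$. A
step from a level $k\ge2$ changes $\xi_a$ by at most
$(e^{h/p}-1)|\xi_a(x)|$. Steps from the levels $0$ and $1$ contribute
at most $\|\xi_a\|_p^p/N$ each. Finally, $\ell\sim h/p$ and
$\sigma\sim h/2$.
\end{proof}

We equip $Z^n$ with the product measure and let $\bx\sim\mu^{\otimes n}$
and $\by\sim P^{\otimes n}(\bx,\cdot)$. Let $\F_i$ be generated by the
first $i$ coordinates and let $\Var_i$ be the variance in the $i$-th
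coordinate. Put
\[
\Delta_if=\E[f|\F_i]-\E[f|\F_{i-1}],\qquad \Inf_i(f)=\E\Var_if .
\]
For $\theta\in(0,1)$ the noise operator $T_\theta$ resamples each
coordinate with probability $1-\theta$. In the orthogonal decomposition
$f=\sum_Sf^S$, see \cite[Chapter~8]{OD}, it multiplies $f^S$ by
$\theta^{|S|}$. The operator $P^{\otimes n}$ preserves the
decomposition and has norm at most $\rho^{|S|}$ on the $S$-component.
Hence
\begin{equation}\label{e:noise}
\langle f,P^{\otimes n}f\rangle\le\|T_{\sqrt\rho}f\|_2^2,\qquad
\sum_i\Inf_i(T_\theta f)\le\frac{\|f\|_2^2}{1-\theta}.
\end{equation}

The following martingale form of the Majority is Stablest theorem
\cite{MOO} is due to De/Mossel/Neeman \cite{DMN} and uses a computation
of Mossel/Neeman \cite{MN}. We include the proof because we need the
constants to be independent of $V$.

\begin{lemma}\label{l:DMN}
For $\tau\in(0,1)$ there are $\theta\in(0,1)$ and $c>0$, depending
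only on $\rho$ and $\tau$, with the following property. If
$f_1,f_2:Z^n\to[0,1]$ satisfy
$\E f_1(\bx)f_2(\by)\ge J(\E f_1,\E f_2)+\tau$, then
\[
\sum_i\E|\Delta_iT_\theta^2f_j|^3\ge c\qquad\text{for $j=1$ or $j=2$}.
\]
\end{lemma}

\begin{proof}
Applying $T_\theta^2$ to both functions changes the left side by at
most $\max_k\rho^k(1-\theta^{4k})$, which is at most $\tau/2$ for
$\theta$ close to $1$. Then map $[0,1]$ affinely onto
$[\tau/16,1-\tau/16]$. The resulting functions
$\tilde f_1,\tilde f_2$ satisfy the hypothesis with $\tau/4$.

Let $a=\Psi(s)$, $b=\Psi(t)$, and let $\varphi_\rho$ be the density of
$(g,g_\rho)$ at $(s,t)$. Then
\[
J_{aa}=-\frac{\rho\,\varphi_\rho}{\varphi(s)^2},\qquad
J_{ab}=\frac{\varphi_\rho}{\varphi(s)\varphi(t)},\qquad
J_{bb}=-\frac{\rho\,\varphi_\rho}{\varphi(t)^2}.
\]
Consider the martingales $a_i=\E[\tilde f_1|\F_i](\bx)$ and
$b_i=\E[\tilde f_2|\F_i](\by)$. Given the first $i-1$ coordinates of
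$\bx$ and $\by$, their increments have mean zero and correlation at
most $\rho$. So in the Taylor expansion of $J(a_i,b_i)$ at
$(a_{i-1},b_{i-1})$ the first order term has mean zero, and the second
order term has non-positive mean. Since $ab\le J(a,b)$, we get
\[
\E a_nb_n\le J(a_0,b_0)+C(\rho,\tau)\sum_i
\big(\E|\Delta_i\tilde f_1|^3+\E|\Delta_i\tilde f_2|^3\big).
\]
The claim follows.
\end{proof}

\subsection{Proof of the lower bounds}

Suppose that an $\alpha$-approximation with $\alpha<\kappa_p$ is given.
Fix $\eps\in(0,1/4)$ with $\alpha(1+\eps)<(1-2\eps)\kappa_p$. By
Lemma~\ref{l:test} we can fix $h$ so small that Theorem~\ref{t:dich}
applies and
\begin{equation}\label{e:choice}
\alpha(1+\eps)\ell<(1-2\eps)\gamma_p\nu_p\sigma .
\end{equation}
In each proof we choose $M$ in terms of $p$ and $h$. This determines
$\tau$ and $\mathcal T$ by Theorem~\ref{t:dich}, and $\theta$ by
Lemma~\ref{l:DMN}. The parameter $\eta$ of the hypothesis is chosen
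last. Positive constants $c,C,c_1,C_1,\dots$ never depend on $\eta$,
on $n$ or on the instance.

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main1}]
Take $Z=Z_{\{\pm1\}}$ and write $z\mapsto-z$ for the exchange of the
two rays. As $Z$ is fixed, hypercontractivity \cite[Chapter~10]{OD}
gives for each $\vartheta<1$ an exponent $r\in(2,3]$, independent of
$n$, such that
\begin{equation}\label{e:hyper}
\|T_\vartheta f\|_r\le\|f\|_2,\qquad
\|T_\vartheta f\|_2\le\|f\|_{r'},\qquad r'=r/(r-1).
\end{equation}

\emph{The graph.} Let a unique game be given, and let $\omega$ denote
the laws of the two endpoints of a uniform edge. We work in rounds and
keep a set $U_0\subseteq U$, which is empty at the start. We stop as
soon as $\omega(U_0)>\eta_0$, where $\eta_0$ is a small constant.

In each round we consider families $F=(F_u)_{u\in U}$ of odd functions
on $Z^n$ with $F_u=0$ for $u\in U_0$. Choose $w\sim\omega$ and
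independent uniform edges $e=(w,u)$ and $e'=(w,u')$ at $w$. Put
\[
A=F_u(\bx\circ\pi_e),\qquad B=F_{u'}(\by\circ\pi_{e'}),
\]
where $(z\circ\pi)_j=z_{\pi(j)}$. By Remark~\ref{r:identify}, the
ratio $\|A-B\|_p/\|A\|_p$ is the quotient $R^{(0)}(F)$ of a signed
graph of polynomial size. We run the algorithm on this graph.

\emph{A test function.} Assume that a labeling $l$ satisfies a fraction
$1-\eta\ge1-\eta_0$ of the edges. Let $\xi=\xi_a$ with $a(v)=v$, and
let $F_u(z)=\xi(z_{l(u)})$ for $u\notin U_0$. With probability at
least $1-4\eta_0$ both edges are satisfied and avoid $U_0$. In this
case $A=\xi(\bx_{l(w)})$ and $B=\xi(\by_{l(w)})$. Hence, for $\eta_0$
small enough,
\[
\lambda_p^{(0)}\le\frac{\ell^p+2^{p+2}\eta_0}{1-\eta_0}
\le(1+\eps)^p\ell^p .
\]
By \eqref{e:choice} the algorithm returns $F$ with
$R^{(0)}(F)\le(1-2\eps)\gamma_p\nu_p\sigma$.

\emph{Decoding.} For this $F$ let $a_w$ and $d_w$ be the $L^p$-norms
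of $A$ and $A-B$ given $w$. Call $w$ \emph{good} if $a_w>0$ and
$d_w\le(1-\eps)\gamma_p\nu_p\sigma a_w$. The other vertices carry at
most the fraction $((1-2\eps)/(1-\eps))^p\le1-\eps$ of $\E a_w^p$. So
\begin{equation}\label{e:good}
\E[a_w^p;\,w\text{ good}]\ge\eps\,\E a_w^p=\eps\,\E\|F_u\|_p^p .
\end{equation}
Fix a good $w$ and let $t=t_w$ be the integer power of $2$ with
$t/2<a_w\le t$. Given $w$, the law of $A$ is symmetric. Thus
Theorem~\ref{t:dich} applies to $(A/t,B/t)$, conditionally on $w$. For
a function $\chi$ let $\bar\chi(z)$ be the average of
$\chi(F_u(z\circ\pi_e)/t)$ over the edges $e$ at $w$. Then
\[
\E\chi_1(A/t)\chi_2(B/t)=\E\bar\chi_1(\bx)\bar\chi_2(\by).
\]
By \eqref{e:noise}, \eqref{e:hyper} and $\Prob(|A/t|>M)\le M^{-p}$,
\[
\E H(A/t)H(B/t)\le\|\bar H\|_{r'}^2\le\|H(A/t)\|_{r'}^2
\le M^{-p(2/r'-1)}\|H(A/t)\|_2^2 .
\]
We choose $M$ so large that this excludes (a). So (b) holds, and
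Lemma~\ref{l:DMN} gives $\chi\in\mathcal T$ with
\[
c\le\sum_i\E|\Delta_iT_\theta^2\bar\chi|^3
\le\sum_i\|\Delta_iT_\theta^2\bar\chi\|_r^r
\le\sum_i\Inf_i(T_\theta\bar\chi)^{r/2}.
\]
Here $r$ is the exponent in \eqref{e:hyper} for $\vartheta=\theta$. By
\eqref{e:noise}, some $i$ has $\Inf_i(T_\theta\bar\chi)\ge2c_1$.

For $u\in U$ and a power $t$ of $2$ define the list
\[
L_t(u)=\{j:\ \Inf_j(T_\theta[\chi(F_u/t)])\ge c_1
\text{ for some }\chi\in\mathcal T\}.
\]
By \eqref{e:noise} it has at most $C_1$ elements. Let $U_t$ be the set
of all $u$ with $L_t(u)\ne\emptyset$. Let $W_t$ be the set of all $w$
for which there is a label $i$ such that $\pi_e^{-1}(i)\in L_t(u)$ for
at least a fraction $c_1$ of the edges $e=(w,u)$. Influences are
convex, and they are at most $1$ here. So every good $w$ lies in
$W_{t_w}$.

The functions in $\mathcal T$ are Lipschitz, so $u\in U_t$ implies
$\|F_u\|_p\ge\|F_u\|_2\ge ct$. In particular $U_t\cap U_0=\emptyset$.
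Summing a geometric series and using \eqref{e:good}, we obtain
\[
\sum_tt^p\omega(U_t)\le C\,\E\|F_u\|_p^p\le C_2\sum_tt^p\omega(W_t),
\]
where $t$ runs through the values $t_w$. Hence some such $t$ satisfies
\begin{equation}\label{e:scale}
W_t\ne\emptyset\qquad\text{and}\qquad\omega(U_t)\le C_2\,\omega(W_t).
\end{equation}

\emph{The decision.} If no such $t$ exists in some round, we reject.
Otherwise we give each $u\in U_t$ the list $L_t(u)$, add the label $i$
to the list of each $w\in W_t$, and add the non-empty set $U_t$ to
$U_0$. If we reach $\omega(U_0)>\eta_0$, we accept. We have shown that
games of value at least $1-\eta$ are accepted.

Now consider any accepted game. The sets $U_t$ of different rounds are
disjoint, so each $w$ receives at most $1/c_1$ labels. By
\eqref{e:scale}, for a fraction at least $c_1\eta_0/C_2$ of all edges
the permutation $\pi_e$ matches two entries of the lists. Choosing
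labels at random from the lists shows that the value is at least
$c_1^2\eta_0/(C_1C_2)$. For $\eta$ smaller than this number and than
$\eta_0$, we have solved the problem in (UG).
\end{proof}

We turn to the spectral gap. Let a regular graph on $V$ with transition
matrix $G$ be given, and take $Z=Z_V$. Let $Q$ be the kernel on $Z$
which fixes $o$ and applies $(1+G)/2$ to the first component of
$(v,k)$. It is reversible for $\mu$ and has spectrum in $[0,1]$. Let
$\bx'\sim Q^{\otimes n}(\bx,\cdot)$ and
$\D_i(f)=\langle f,(1-Q_i)f\rangle$, where $Q_i$ acts on the $i$-th
coordinate. Then
\begin{equation}\label{e:trans}
\sum_i\D_i(T_\theta f)\le\frac{\|f(\bx)-f(\bx')\|_2^2}{2(1-\theta)}.
\end{equation}
To see this, expand $f$ in products of eigenfunctions of $Q$. For $k$
non-constant factors with eigenvalues $q_j$, use
$\sum_j(1-q_j)\le k(1-\prod_jq_j)$ and $k\theta^{2k}\le1/(1-\theta)$.

Given $V_0\subseteq V$, call a function on $Z^n$ \emph{admissible} if
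it is invariant under permutations of the coordinates and under
replacing an entry $(v,k)$ with $v\in V_0$ by $o$. The operators
$T_\theta$ preserve admissibility. Permutation symmetry and a state in
which the vertex is forgotten are devices from \cite{RST}.

Since $Z$ now grows with the input, \eqref{e:hyper} is not available.
The next lemma takes its place. For $K\ge0$ with $\|K\|_2=1$ let
\[
K_i=\E[K^2|\F_i]^{1/2},\qquad u_i=K_i/K_{i-1},
\]
with $u_i=1$ where $K_{i-1}=0$. Then $K=\prod_iu_i$ and
$\E[u_i^2|\F_{i-1}]=1$.

\begin{lemma}\label{l:jump}
Let $I\ge1$, $s\in(0,1/8]$ and $n>C_0:=8I/(s^3\mu_N)$. Let $K\ge0$ be
admissible with
\[
\|K\|_2=1,\qquad\sum_i\Inf_i(K)\le I,\qquad\sum_i\D_i(K)\le s^3/256 .
\]
Then either one finds in polynomial time a non-empty set
$S\subseteq V\setminus V_0$ with $|S|\le C_0|V|/n$ and
$\Phi(S)\le1/2$, or the event
\[
\mathcal G=\Big\{\E[(u_i-1)^2|\F_{i-1}]\le\frac{2I}{sn}
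\text{ and }|u_i-1|\le s\text{ for all }i\Big\}
\]
satisfies $\E[K^2;\mathcal G]\ge1-2s$.
\end{lemma}

\begin{proof}
The function $K_i$ is the $L^2$-norm of $K$ in the last $n-i$
variables. By the triangle inequality and the symmetry of $K$,
\[
\D_i(K_i)\le\D_i(K),\qquad
\Var_iK_i\le\E[\Var_iK|\F_{i-1}]=Y_{i-1},
\]
where $Y_j=\E[\Var_nK|\F_j]$ is a martingale with mean at most $I/n$.
Stop at the first $j<n$ with $Y_j>IK_j^2/(sn)$. Since $K_j^2$ is a
martingale too, the event that such a $j$ exists has $K^2$-mass at
most $s$. Moreover, $\E[u_i|\F_{i-1}]\in[0,1]$ gives
$\E[(u_i-1)^2|\F_{i-1}]\le2\Var_iu_i$. So the first condition in
$\mathcal G$ holds for all $i$ outside a set of $K^2$-mass at most $s$.

Fix $i$ and a past $z_1,\dots,z_{i-1}$ for which this first condition
holds. Regard $\phi=(|u_i-1|-s/2)_+$ as a function of $z_i$. By
Chebyshev's inequality its support has measure at most
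$C_0\mu_N/n<\mu_0$. Hence $\phi(o)=0$, and by admissibility $\phi$
vanishes over $V_0$. So all sets $\{v:\phi(v,k)>t\}$ with $t\ge0$
avoid $V_0$ and have at most $C_0|V|/n$ elements. For fixed $n$ there
are polynomially many such sets, and we test them all.

Suppose that each non-empty one has $\Phi>1/2$. Lemma~\ref{l:cheeger}
with exponent $2$, applied on each level, then gives
\[
\|\phi\|_2^2\le16\langle\phi,(1-Q)\phi\rangle
\le16\langle u_i,(1-Q)u_i\rangle .
\]
Where $|u_i-1|>s$ we have $u_i\le4\phi/s$. Multiply by $K_{i-1}^2$ and
average over the past. The event that at step $i$ the first condition
holds and the second fails thus has $K^2$-mass at most
$256s^{-2}\D_i(K_i)$. These numbers sum to at most $s$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main2}]
We use further constants $\Lambda\ge1$ and $\beta,\eta_0\in(0,1/2)$.
We choose $\Lambda$ after $M$, and $\beta,\eta_0$ after $\Lambda$. Let
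$n=\lfloor\beta/\delta\rfloor$. Since $\delta\le2\eta$, this number is
as large as we wish.

\emph{The graph.} We work in rounds and keep a set $V_0$, which is
empty at the start. We stop as soon as $|V_0|>\eta_0\delta|V|$. In
each round we consider the energy
\[
\|F(\bx)-F(\by)\|_p^p+\Lambda\|F(\bx)-F(\bx')\|_p^p
\]
on admissible functions $F$, with the measure $\mu^{\otimes n}$. By
Remark~\ref{r:identify} this is an unsigned graph of polynomial size.
We run the algorithm on it.

\emph{A test function.} Assume that a set $S_*$ of size $\delta|V|$
has $\Phi(S_*)\le\eta\le\eta_0$. Then $S'=S_*\setminus V_0$ has
$\Phi(S')\le4\eta_0$. Let $\xi=\xi_a$ with $a=1_{S'}$, and let
$F(z)=\sum_i\xi(z_i)$. This function is admissible, and
\[
\|F\|_p^p\ge n\|\xi\|_p^p\ge c\beta,\qquad\Prob(F\ne0)\le\beta,
\]
with $c=c(p,h)$. The second bound implies
\[
\|F\|_p\le\big(1+(2\beta)^{1/p}\big)\min_t\|F-t\|_p .
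\]
Both $F(\bx)-F(\by)$ and $F(\bx)-F(\bx')$ are sums of $n$ independent
terms. Each term is bounded by $e^{hN/p}$ and is non-zero with
probability at most $2\delta$. So outcomes with two or more non-zero
terms contribute at most $C(p,h)\beta^2$ to the $p$-th moment. Hence
the energy of $F$ is at most
\[
n\|\xi\|_p^p\big(\ell^p+\Lambda\Phi(S')\big)+2C(p,h)\Lambda\beta^2 .
\]
For $\beta,\eta_0$ small in terms of $\Lambda$ we get
$\lambda_p^{(1)}\le(1+\eps)^p\ell^p$.

\emph{Decoding.} Now let $F$ be the output of the algorithm, shifted
and scaled so that $\|F\|_p=\min_t\|F-t\|_p=1$. By \eqref{e:choice},
Theorem~\ref{t:dich} applies to $(F(\bx),F(\by))$, and
\begin{equation}\label{e:Lambda}
\|F(\bx)-F(\bx')\|_p\le\Lambda^{-1/p}.
\end{equation}
We show that in both cases Lemma~\ref{l:jump} produces a set.

In case (a), let $f=H(F)$ and $K=T_{\sqrt\rho}f/\|T_{\sqrt\rho}f\|_2$.
By \eqref{e:noise} we have $\|T_{\sqrt\rho}f\|_2^2\ge\|f\|_2^2/2$.
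Therefore
\[
\sum_i\Inf_i(K)\le I:=\frac2{1-\sqrt\rho},\qquad
\|K\|_1\le\sqrt2\,M^{-p/2}.
\]
By \eqref{e:trans}, \eqref{e:Lambda}, Lemma~\ref{l:chain} and
$\|f\|_2^2\ge(\eps/8)^p$, we have $\sum_i\D_i(K)\le C\Lambda^{-2/p}$.
So for large $\Lambda$ Lemma~\ref{l:jump} applies with $s=1/8$.
Suppose that it finds no set. The elementary inequality
\[
u^41_{\{|u-1|\le1/8\}}\le2u^2-1+5(u-1)^2
\]
and successive conditioning give
$\E[K^4;\mathcal G]\le(1+80I/n)^n\le e^{80I}$. By H\"older's
inequality,
\[
\tfrac34\le\E[K^2;\mathcal G]
\le\|K\|_1^{2/3}\,\E[K^4;\mathcal G]^{1/3}
\le(2M^{-p}e^{80I})^{1/3}.
\]
Since $I$ depends only on $h$, we can choose $M$ so that this is false.

In case (b), Lemma~\ref{l:DMN} gives $\chi\in\mathcal T$ such that
$f=T_\theta^2[\chi(F)]$ satisfies
\[
c\le\sum_i\E|\Delta_if|^3
\le\big\|\max_i|\Delta_if|\big\|_2\,
\Big\|\sum_i(\Delta_if)^2\Big\|_2 .
\]
As $0\le f\le1$, the last factor is bounded by an absolute constant,
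by Burkholder's square function inequality in $L^4$. So there is a
constant $s\in(0,1/8]$ with $\Prob(\max_i|\Delta_if|>5s)>5s$. Let
$K=((1+f)/(1+\E f))^{1/2}$, which is a $1$-Lipschitz function of $f$.
By \eqref{e:noise}, \eqref{e:trans} and \eqref{e:Lambda},
Lemma~\ref{l:jump} applies with this $s$ and $I=1/(1-\theta)$, if
$\Lambda$ is large. We have $K^2\ge1/2$ and
$|u_i-1|\ge|\Delta_if|/5$. Hence the complement of $\mathcal G$ has
$K^2$-mass greater than $2s$, and the lemma finds a set.

\emph{The decision.} Thus we find a non-empty set
$S\subseteq V\setminus V_0$ with $|S|\le C_3|V|/n$ and
$\Phi(S)\le1/2$, and we add it to $V_0$. If some round yields no such
set, we reject. If we reach $|V_0|>\eta_0\delta|V|$, we accept. We
have shown that graphs of the first kind in (SSE) are accepted.

For any accepted graph the final set satisfies $\Phi(V_0)\le1/2$,
being a disjoint union of such sets. Moreover,
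$|V_0|\le C_4\delta|V|$ with $C_4=1+2C_3/\beta$. If
$|V_0|\le\delta|V|$, every superset of size $\delta|V|$ has
$1-\Phi\ge\eta_0/2$. Otherwise a random subset of size
$\delta|V|\ge2$ has $1-\Phi\ge1/(4C_4)$ on average. So for
$\eta<\min\{\eta_0/2,1/(4C_4)\}$ no graph of the second kind is
accepted.
\end{proof}

\subsection{Upper bounds}

We replace the numbers $f(x)^{\langle p/2\rangle}$ by vectors. The
substitution is the Mazur map, as in \cite{Mat}. For vectors $v,w$ at
angle $\vartheta\in[0,\pi]$ in a Euclidean space of dimension at least
two, let
\[
d(v,w)=\frac p2\,\big|\,|v|^{2/p}-|w|^{2/p}e^{2i\vartheta/p}\big| .
\]

\begin{lemma}\label{l:metric}
For $v,w\ne0$ the number $d(v,w)$ is the minimal length of a path from
$v$ to $w$ for the line element $|v|^{2/p-1}|dv|$. The function $d^p$
is convex in the Gram matrix of $v,w$. For $a,b\in\R$,
\[
d(a^{\langle p/2\rangle},b^{\langle p/2\rangle})\le\tfrac p2|a-b| .
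\]
\end{lemma}

\begin{proof}
The map $y\mapsto\frac p2|y|^{2/p}e^{2i\angle(v,y)/p}$ into
$\mathbb C$ does not increase lengths. It preserves them on a
half-plane which is bounded by $\R v$ and contains $w$. The image of
this half-plane is a convex sector of opening $2\pi/p<\pi$. This proves
the first claim.

The function $d^p$ is continuous and homogeneous of degree one in the
Gram matrix. So it suffices to show that it is subadditive under
direct sums of non-zero vectors. By the first claim and H\"older's
inequality, $d(v,w)^p$ is the minimum of
$\int_0^1|\dot y|^p|y|^{2-p}dt$ over all paths $y$ from $v$ to $w$.
The integrand is a convex function of $(|\dot y|^2,|y|^2)$ which is
homogeneous of degree one. Hence it is subadditive under direct sums
of paths. The last claim follows from the definition of $d$ and the
triangle inequality.
\end{proof}

Let $\phi$ be an odd Lipschitz function of class $C^1$ with
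$\|\phi\|_p=1$, and let $\mathbf g$ be a standard Gaussian vector.
Define
\[
\Theta(v)=|v|^{2/p}\phi(\langle\mathbf g,v\rangle/|v|),\qquad
\Theta(0)=0 .
\]

\begin{lemma}\label{l:round}
The map $\Theta$ is odd, $\|\Theta(v)\|_p^p=|v|^2$, and
\[
\|\Theta(v)-\Theta(w)\|_p\le\gamma_p\|\phi'\|_p\,d(v,w).
\]
\end{lemma}

\begin{proof}
Only the inequality needs proof. Haagerup's form of the Khintchine
inequality \cite{Haa} states that
$\|\sum a_i\epsilon_i\|_p\le\gamma_p(\sum a_i^2)^{1/2}$ for independent
random signs and $p\ge2$. By the central limit theorem it implies
$\|a+bg'\|_p\le\gamma_p(a^2+b^2)^{1/2}$ for $a,b\in\R$.

Let $v'\perp v$ with $|v'|=|v|>0$. The derivative of $\Theta$ at $v$ in
the direction $av+bv'$ has the law of
$|v|^{2/p}(\frac2pa\phi(g)+b\phi'(g)g')$. Condition on $g$ and use the
triangle inequality in $L^{p/2}$. The $L^p$-norm of the derivative is
then at most
\[
\gamma_p|v|^{2/p}\big((2/p)^2a^2+b^2\|\phi'\|_p^2\big)^{1/2}
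\le\gamma_p\|\phi'\|_p\,|v|^{2/p-1}|av+bv'| .
\]
Here we used $\|\phi'\|_p\ge2/p$ from Lemma~\ref{l:kappa}. Now
integrate along a shortest path. Zero vectors are covered by
continuity.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{t:main1}
and~\ref{t:main2}]
The case $\lambda_p^{(j)}=0$ is solved by linear algebra. Otherwise,
summing differences along a negative closed walk, or along a path for
$j=1$, shows that $\log(1/\lambda_p^{(j)})$ is polynomially bounded in
the input length. We normalize $m(X)=1$ and minimize
\[
\sum_eb(e)\,d(v_{x_e},s_ev_{y_e})^p\qquad\text{subject to}\qquad
\sum_xm(x)|v_x|^2=1 .
\]
For $j=1$ we add the constraint $\sum_xm(x)v_x=0$. By
Lemma~\ref{l:metric} this is a convex program in the Gram matrix. The
ellipsoid method \cite{GLS} solves it in polynomial time up to an
exponentially small error.

Let $f$ minimize $R^{(j)}$. For $j=1$ shift $f$ so that
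$\sum mf^{\langle p/2\rangle}=0$. In both cases
$R^{(0)}(f)^p\le\lambda_p^{(j)}$. After scaling,
$v_x=f(x)^{\langle p/2\rangle}$ is feasible. So by
Lemma~\ref{l:metric} we can compute, for any $\eps\in(0,1)$, feasible
vectors of cost at most $(1+\eps)(p/2)^p\lambda_p^{(j)}$. Put
$F(x)=\Theta(v_x)$ for these vectors. By Lemma~\ref{l:round},
\[
\E\|F\|_{m,p}^p=1,\qquad
\E\,\En_p(F)\le E:=(1+\eps)
\big(\tfrac p2\gamma_p\|\phi'\|_p\big)^p\lambda_p^{(j)} .
\]
Let $D$ be the denominator of $R^{(j)}(F)$. For $j=0$ we have
$\E D^p=1$, and by smoothing we can fix $\phi$ with
$\|\phi'\|_p\le(1+\eps)\nu_p$.

For $j=1$ we take $\phi(t)=t/\gamma_p$ and claim that
$\E D^p\ge3^{-p}$. Let $c$ be the random constant with
$D=\|F-c\|_{m,p}$. Put
\[
r_x=\|F(x)\|_p,\qquad D_x=\|F(x)-c\|_p,\qquad k=p/2-1 ,
\]
so that $\|D\|_p^p=\sum m(x)D_x^p$. Since $1\le\|D\|_p+\|c\|_p$, it
suffices to prove $\|c\|_p\le2\|D\|_p$. The additional constraint says
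that $\sum m(x)r_x^kF(x)=0$. This relation is homogeneous, so for a
contradiction we may assume $\|c\|_p=1$ and $\|D\|_p<1/2$. The triangle
inequality gives $\sum m(x)r_x^k(D_x-1)\ge0$ and $|r_x-1|\le D_x$.
Separating the terms with $D_x>1$ and using Jensen's inequality, we get
\[
2^{-p/2}<\sum_xm(x)(1-D_x)_+^{p/2}
\le2^k\sum_xm(x)D_x^p<2^{-p/2-1},
\]
which is false. This proves the claim.

In both cases the variable $Y=(1+\eps)3^{jp}ED^p-\En_p(F)$ satisfies
\[
\E Y\ge\eps E,\qquad
\|Y_+\|_2\le2\cdot3^pE\,\|\phi\|_{2p}^p .
\]
By the Cauchy--Schwarz inequality, $Y>0$ holds with probability bounded
below by a positive constant. On this event
$R^{(j)}(F)^p\le(1+\eps)3^{jp}E$. We return the best of a constant
number of samples. As $\eps\to0$, the ratio tends to $\kappa_p$ for
$j=0$ and to $3p/2$ for $j=1$.
\end{proof}

\section{Exponents below two}\label{s:small}

For $p<2$ the Cheeger inequality loses less than the square root which
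is known to be hard to beat. Combined with the recursions of Trevisan
\cite{Tre} and Leighton/Rao \cite{LR}, this gives the following result.

\begin{thm}
Let $1<p<2$ and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Then {\rm(UG)}
implies $\alpha_p^{(0)}=\infty$, and {\rm(SSE)} implies
$\alpha_p^{(1)}=\infty$.
\end{thm}

\begin{proof}
Suppose that an $\alpha$-approximation exists. Below, $C$ depends only
on $p$ and $\alpha$, the constant $c>0$ is absolute, and $\eps$ is
arbitrarily small.

Under (UG) it is NP-hard to distinguish graphs of total weight $1$ with
a cut of weight at least $1-\eps$ from those in which all cuts have
weight at most $1-c\sqrt\eps$, see \cite{KKMO,MOO}. Take a graph of
the first kind. Let the unassigned vertices span edges of total weight
$w>0$. Make these edges negative, discard isolated vertices, and let
$m$ be the degree. The good cut shows $\lambda_p^{(0)}\le2^p\eps/w$.
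The algorithm and Lemma~\ref{l:cheeger} give a non-zero function $f_t$
with values in $\{0,\pm1\}$ and
\[
\En_1(f_t)\le C(\eps/w)^{1/p}\|f_t\|_{m,1}.
\]
Assign its support to the two sides according to the sign. This removes
edges of weight at least $\|f_t\|_{m,1}/2$, of which at most
$\En_1(f_t)$ can end up uncut. Repeating the step, we find a cut which
misses at most the weight $2C\eps^{1/p}\int_0^1w^{-1/p}dw$. This is
less than $c\sqrt\eps$ for small $\eps$.

For the second claim let $m$ be the degree, with the weights normalized
so that $m(X)=1$. Under (SSE) it is NP-hard to distinguish graphs with
a set of measure $1/2$ and boundary weight at most $\eps$ from those in
which all sets of measure in $[1/5,4/5]$ have boundary weight at least
$c\sqrt\eps$, see \cite[Theorem~3.5, Corollary~3.6]{RST}. Take a graph
of the first kind. As long as $m(U)\ge4/5$, the induced graph over
$(U,m)$ has $\lambda_p^{(1)}\le C\eps$. Subtract a median from the
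output $f$ of the algorithm. One of the parts $f_\pm$ then satisfies
$R^{(0)}(f_\pm)\le R^{(1)}(f)$. Lemma~\ref{l:cheeger} gives a non-empty
set $S\subseteq U$ with $m(S)\le m(U)/2$ whose boundary in $U$ has
weight at most $C\eps^{1/p}m(S)$. Start from $U=X$ and remove such
sets until $2/5\le m(U)<4/5$. The final set has boundary weight at
most $C\eps^{1/p}<c\sqrt\eps$.
\end{proof}

\section{Appendix}

The $p$-Laplacian of a signed graph is the operator
\[
\mathcal L_pf(x)=\frac1{p\,m(x)}\,\frac{\partial\En_p(f)}{\partial f(x)} ,
\]
and its eigenvalue equation is
$\mathcal L_pf=\lambda f^{\langle p-1\rangle}$. The eigenfunctions are
the critical points of $(R^{(0)})^p$, so $\lambda_p^{(0)}$ is the
smallest eigenvalue. For a connected unsigned graph $\lambda_p^{(1)}$
is the smallest positive eigenvalue \cite{Amg,BH}.

If there are no loops and all edges are negative, $\mathcal L_p$ is the
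\emph{signless} $p$-Laplacian. Theorem~\ref{t:main1} remains true for
this class. Replace each vertex $x$ by three vertices $x_1,x_2,x_3$ of
measure $m(x)/3$, with negative edges $x_1x_2$ and $x_2x_3$ of weight
$Lm(x)$. Replace an edge $(x,y,1)$ by the negative edge $x_1y_2$, and
an edge $(x,y,-1)$ by the negative edge $x_1y_3$, keeping the weights.
The extension $\hat f=(f,-f,f)$ has the same quotient as $f$.

Conversely, given $F$ on the new graph, put $f(x)=F(x_1)$. Then
\[
\|F-\hat f\|_{m,p}\le2L^{-1/p}\En_p(F)^{1/p},\qquad
\En_p(f)^{1/p}\le\En_p(F)^{1/p}+C\|F-\hat f\|_{m,p},
\]
where $C=2(3\sum_eb(e)/\min m)^{1/p}$ refers to the original graph. So
for a large $L$ with polynomially many digits, an
$\alpha$-approximation on the new graph yields a
$(1+\eps)\alpha$-approximation on the original one.

\end{document}
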